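# Quasi-Hopf algebras with radical of codimension 2: a proof by traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Gelaki classified the finite dimensional complex quasi-Hopf algebras with radical of codimension 2. We give an elementary proof of their theorem. The associated graded algebra carries operators satisfying $\partial_jx_k-q_jx_k\partial_j=\delta_{jk}$, and two traces determine the possible $q_j$. The argument treats the trivial and nontrivial associators together, and it proves Nichols' classification in the Hopf case instead of assuming it.

## 1. The theorem

We work over $\mathbb C$. Let $\omega=\pm1$ and $n\ge0$, and let $q=(q_1,\dots,q_n)$ satisfy
$$q_j^2=\omega,\qquad q_j\ne1,\qquad q_jq_k=1\quad(j\ne k).\tag{1}$$
Put $N=2$ if $\omega=1$, and $N=4$ if $\omega=-1$. Every $q_j$ has order $N$. Let $E(\omega,q)$ be the algebra generated by $g,x_1,\dots,x_n$ with relations
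$$g^2=1,\qquad gx_j=-x_jg,\tag{2}$$
$$x_j^N=0,\qquad x_jx_k=q_kx_kx_j\quad(j\ne k).\tag{3}$$
It is a truncated skew polynomial ring extended by $\mathbb Z_2$, of dimension $2N^n$. Write
$$p_0=\tfrac12(1+g),\quad p_1=\tfrac12(1-g),\quad c=p_0+\omega p_1,\quad t_j=p_0+q_jp_1.$$
We check in Section 5 that $E(\omega,q)$ is a quasi-Hopf algebra with associator $\Phi_\omega=1+(\omega-1)p_1\otimes p_1\otimes p_1$ and coproduct
$$\Delta(g)=g\otimes g,\qquad \Delta(x_j)=x_j\otimes t_j+p_0\otimes x_j+p_1\otimes cx_j.\tag{4}$$
Up to order, the solutions of (1) give exactly the algebras of [EG1]:

| $\omega$ | $q$ | $E(\omega,q)$ |
|---|---|---|
| $1$ | $(-1,\dots,-1)$ | the Nichols Hopf algebra $H_{2^{n+1}}$, with usual generators $g$ and $gx_j$ |
| $-1$ | empty | $H(2)$ |
| $-1$ | $(\pm i)$ | $H_\pm(8)$ |
| $-1$ | $(i,-i)$ | $H(32)$ |

**Theorem** (Etingof–Gelaki [EG1, Theorems 3.1 and 3.4]). *Let $H$ be a finite dimensional quasi-Hopf algebra with associator $\Phi$ and radical $I$ of codimension 2. Let $\chi$ be its character other than the counit, and put $\omega=\chi^{\otimes3}(\Phi)$. Then $\omega=\pm1$, and the following hold.*

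(a) *$\operatorname{gr}H=\bigoplus_d I^d/I^{d+1}$ is isomorphic to $E(\omega,q)$ for a solution $q$ of (1). Thus, if $\omega=-1$, then $H$ is a lifting of $H(2)$, $H_+(8)$, $H_-(8)$ or $H(32)$.*

(b) *The multiset $q$ is invariant under twist equivalence. In particular, $H_+(8)$ and $H_-(8)$ are not twist equivalent.*

(c) *If $\omega=1$, that is, if the associator is trivial on one-dimensional modules, then $H$ is twist equivalent to a Nichols Hopf algebra.*

### Earlier proofs

The proof in [EG1] treats the two values of $\omega$ separately. For $\omega=1$, it combines Nichols' classification of Hopf algebras with radical of codimension 2 [N] with a cohomological argument.

For $\omega=-1$, it uses the theorem $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$ of [EO] and the representations of a Clifford algebra. It bounds the number of generators through iterated coproducts of the powers of a quadratic element. The absence of further relations is left as a direct check on quasi-Hopf ideals.

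Huang [Hu, Theorem 5.8] reproved the graded classification in dual form, using Majid bimodules, projective representations and quantum shuffle products. More general classifications [AG, HLYY] rest on the structure theory of Nichols algebras of diagonal type. Etingof and Gelaki later showed that the liftings in (a) are trivial up to twist [EG2]. That is a separate theorem, which we neither use nor reprove.

### What is new

1. Skew derivations can be normalized so that the associator disappears from their commutation relations. Two traces then give the restrictions $q_j\ne1$ and $q_jq_k=1$. The same commutation relations show that there are no relations beyond (2) and (3).
2. The proof of (a) has no case distinction. Neither Nichols' theorem nor the theorem of [EO] is an input.
3. One diagonalizable operator replaces the Clifford algebra. It is unchanged by twisting, so it also proves (b).

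The maps $\xi,\eta$ below and the cocycle argument at the end of Section 4 come from [EG1]. Skew derivations, the $q$-binomial theorem and the lifting of skew-primitive elements are standard tools for pointed Hopf algebras; see [N, AS]. Beyond elementary algebra, we use only the uniqueness of the antipode and the cohomology of an exterior algebra.

## 2. Conventions

Write $\Delta_s$ for $\Delta$ applied to the $s$-th tensor factor. In a quasi-Hopf algebra [D], $\varepsilon$ is a counit, applying $\varepsilon$ to any factor of $\Phi$ gives $1$, and
$$\Delta_2\Delta(h)=\Phi\,\Delta_1\Delta(h)\,\Phi^{-1},\qquad
\Delta_3(\Phi)\Delta_1(\Phi)=(1\otimes\Phi)\Delta_2(\Phi)(\Phi\otimes1).$$
These identities are called quasi-coassociativity and the pentagon.

A twist is an invertible $J\in H\otimes H$ with $(\varepsilon\otimes\mathrm{id})J=(\mathrm{id}\otimes\varepsilon)J=1$. It replaces $\Delta$ by $J\Delta(\cdot)J^{-1}$, and $\Phi$ by
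$$\Phi^J=(1\otimes J)\,\Delta_2(J)\,\Phi\,\Delta_1(J^{-1})\,(J^{-1}\otimes1).$$
The antipode data $(S,\alpha,\beta)$ are unique up to replacement by $(uS(\cdot)u^{-1},u\alpha,\beta u^{-1})$ with $u$ invertible [D, Proposition 1.1]. As usual we identify such data, so we need not track them under isomorphisms.

Let $H$ be as in the theorem. Since $H/I\cong\mathbb C^2$, its characters are $\varepsilon$ and $\chi$. Multiply functionals by $\varphi\psi=(\varphi\otimes\psi)\Delta$. The antipode axioms give $(\chi\circ S)\chi=\varepsilon$, hence $\chi^2=\varepsilon$.

Products of characters vanish on $I$, so $\Delta(I)\subseteq I\otimes H+H\otimes I$. Also $S(I)\subseteq I$. Therefore
$$K=\operatorname{gr}H=\bigoplus_dK_d$$
is a graded quasi-Hopf algebra, generated by $K_0$ and $K_1$.

Let $p_0,p_1$ be the primitive idempotents of $K_0$, with $\varepsilon(p_0)=\chi(p_1)=1$. The element $g=p_0-p_1$ is grouplike. The normalization of $\Phi$ forces the associator of $K$ to be $\Phi_\omega$. Applying $\chi^{\otimes4}$ to the pentagon gives $\omega^2=1$.

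## 3. Proof of (a) and (b)

The maps
$$\xi=(\chi\otimes\mathrm{id})\Delta,\qquad \eta=(\mathrm{id}\otimes\chi)\Delta$$
are graded algebra endomorphisms of $K$ that exchange $p_0$ and $p_1$. Applying $\chi$ to any two factors of $\Phi_\omega$ gives $c=c^{-1}$. Doing the same to quasi-coassociativity, in the three possible ways, gives
$$\xi^2=\eta^2=\operatorname{Ad}c,\qquad \eta\xi=(\operatorname{Ad}c)\,\xi\eta.\tag{5}$$
In particular, $\xi$ and $\eta$ are invertible. For $x\in K_1$ we have $\Delta(x)\in K_1\otimes K_0+K_0\otimes K_1$, so
$$\Delta(x)=x\otimes p_0+\eta(x)\otimes p_1+p_0\otimes x+p_1\otimes\xi(x).\tag{6}$$

Let $a\in\{0,1\}$. Extend a functional $f$ on $p_aK_1p_0$ by zero on the other summands $p_bK_dp_{b'}$ of $K$. Then
$$f(uv)=f(u)\varepsilon(v)+\chi^a(u)f(v).$$
Hence $D_f=(f\otimes\mathrm{id})\Delta$ kills $K_0$ and satisfies
$$D_f(uv)=D_f(u)v+\xi^a(u)D_f(v).\tag{7}$$
In operator identities below, elements of $K$ act on $K$ by left multiplication.

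### Step 1. The element $g$ anticommutes with $K_1$

Suppose $0\ne x\in p_0K_1p_0$. Choose $f$ as above with $a=0$ and $f(x)=1$. Since $\eta(x)\in p_1K_1p_1$, formula (6) gives $D_f(x)=p_0$. By (7),
$$[D_f,x]=p_0$$
as operators. This is impossible, because a commutator has trace zero and a nonzero projection does not.

Thus $p_0K_1p_0=0$. Applying $\xi$ gives $p_1K_1p_1=0$. Consequently
$$K_1=V\oplus\xi(V),\qquad V=p_1K_1p_0,\qquad \xi(V)=p_0K_1p_1.$$
So $g$ anticommutes with $K_1$, and $\operatorname{Ad}c$ acts on $K_1$ as the scalar $\omega$.

### Step 2. Generators

The automorphism $T=\xi^{-1}\eta$ preserves $V$, and (5) gives $T^2=\omega$ on $V$. Choose a basis $v_1,\dots,v_n$ of $V$ with
$$T(v_j)=q_jv_j,\qquad q_j^2=\omega.$$
Put $x_j=v_j+\xi(v_j)$. Since $x_jp_0=v_j$ and $x_jp_1=\xi(v_j)$, the elements $g,x_1,\dots,x_n$ generate $K$. They satisfy (2). By (5),
$$\xi(x_j)=\xi(v_j)+\omega v_j=cx_j,\qquad
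\eta(x_j)=q_j\xi(v_j)+\omega q_j\xi^2(v_j)=q_jx_j.$$
Thus (6) becomes (4).

By (2) we have $p_ax_k=x_kp_{1-a}$, and hence $t_jx_kt_j=q_jx_k$. Since $t_j^2=c$ and $c^2=1$, it follows that
$$cx_kt_j=q_jt_jx_k,\qquad x_kt_j=q_jt_jcx_k.\tag{8}$$

### Step 3. Two traces

Let $f_1,\dots,f_n$ be the basis of $V^*$ dual to $v_1,\dots,v_n$. Put
$$D_j=D_{f_j},\qquad \partial_j=t_j^{-1}D_j.$$
Formula (4) gives $D_j(x_k)=\delta_{jk}t_j$. By (7) and (8), for $u\in K$,
$$D_j(x_ku)=\delta_{jk}t_ju+cx_kt_j\partial_j(u)
=t_j\bigl(\delta_{jk}u+q_jx_k\partial_j(u)\bigr).$$
We obtain the operator identity
$$\boxed{\ \partial_jx_k=\delta_{jk}+q_jx_k\partial_j.\ }\tag{9}$$

Taking its trace for $j=k$ gives
$$(1-q_j)\operatorname{tr}(x_j\partial_j)=\dim K.$$
Hence $q_j\ne1$.

For $j\ne k$, repeated use of (9) gives
$$\begin{aligned}
\partial_k\partial_jx_jx_k
&=\partial_kx_k+q_j(\partial_kx_j)(\partial_jx_k)\\
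&=\partial_kx_k+q_j^2q_k\,x_j(\partial_kx_k)\partial_j\\
&=\partial_kx_k+q_j^2q_k\,x_j\partial_j+q_j^2q_k^2\,x_jx_k\partial_k\partial_j.
\end{aligned}$$
Since $q_j^2q_k^2=\omega^2=1$, this says
$$[\partial_k\partial_j,\;x_jx_k]=\partial_kx_k+q_k^{-1}x_j\partial_j.$$
Take the trace and divide by $\dim K$:
$$0=\frac1{1-q_k}+\frac1{q_k(1-q_j)}=\frac{1-q_jq_k}{q_k(1-q_j)(1-q_k)}.$$
Hence $q_jq_k=1$. This proves (1).

### Step 4. The relations (3) hold

Write $\Delta(x_j)=A_j+B_j$, where
$$A_j=x_j\otimes t_j,\qquad B_j=p_0\otimes x_j+p_1\otimes cx_j.$$
For all $j,k$ we have
$$A_jA_k=x_jx_k\otimes t_jt_k,\qquad B_jB_k=c\otimes x_jx_k,$$
and (8) gives
$$B_kA_j=x_jp_1\otimes x_kt_j+x_jp_0\otimes cx_kt_j=q_jA_jB_k.$$
Since $q_j$ has order $N$, the $q$-binomial theorem gives
$$\Delta(x_j^N)=A_j^N+B_j^N=x_j^N\otimes1+1\otimes x_j^N.\tag{10}$$

For $j\ne k$, put $z_{jk}=x_jx_k-q_kx_kx_j$. The mixed terms of $\Delta(z_{jk})$ are
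$$A_jB_k+B_jA_k-q_k(A_kB_j+B_kA_j)=(1-q_jq_k)A_jB_k=0.$$
Since $t_jt_k=1$, we get
$$\Delta(z_{jk})=z_{jk}\otimes1+c\otimes z_{jk}.\tag{11}$$

Let $z$ be $x_j^N$ or $z_{jk}$. It is nilpotent, and $\Delta(z)=z\otimes1+h\otimes z$, where $h\in\{1,g\}$ commutes with $z$. If $z\ne0$, take the largest $r\ge1$ with $z^r\ne0$. Then
$$0=\Delta(z^{2r})=\binom{2r}{r}z^rh^r\otimes z^r\ne0,$$
a contradiction. So (3) holds, and we have a surjection $E(\omega,q)\to K$ preserving the coproduct and associator.

### Step 5. There are no other relations

The monomials $x^mp_a=x_1^{m_1}\cdots x_n^{m_n}p_a$, with $0\le m_j<N$ and $a\in\{0,1\}$, span $E(\omega,q)$. In $K$, formula (9) and $\partial_j(p_a)=0$ give
$$\partial_j(x^mp_a)=q_j^{m_1+\dots+m_{j-1}}\,\frac{1-q_j^{m_j}}{1-q_j}\;x^{m-e_j}p_a.\tag{12}$$
Here $e_j$ is the $j$-th unit vector. The coefficient vanishes exactly when $m_j=0$.

Suppose these monomials are dependent in $K$, and take a nontrivial homogeneous linear relation of least degree. Its degree is positive, so some $x_j$ occurs in it. By (12), applying $\partial_j$ gives a nontrivial relation of smaller degree, a contradiction. Thus $K\cong E(\omega,q)$, proving (a).

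### Proof of (b)

Twisting $H$ by $J$ twists $K$ by the image of $J$ in $K_0\otimes K_0$. By normalization, this image is $1+(\lambda-1)p_1\otimes p_1$ for some $\lambda\ne0$. So $\xi$ and $\eta$ are replaced by $\gamma\xi$ and $\gamma\eta$, with the same $\gamma=\operatorname{Ad}(p_0+\lambda p_1)$.

Hence $T=\xi^{-1}\eta$ is unchanged. In $E(\omega,q)$, formula (4) gives $T(x_jp_0)=q_jx_jp_0$, so $q$ is the multiset of eigenvalues of $T$ on $V$. ∎

## 4. Proof of (c)

Now $\omega=1$. Thus $c=1$, $q_j=-1$, $t_j=g$, and $K=H_{2^{n+1}}$.

**Lemma.** *If $\Phi=1$, then $H^*\cong K$ as bialgebras.*

*Proof.* Lifting $p_0$ to an idempotent identifies the algebra $H/I^2$ with $K/K_{\ge2}$. We may therefore regard each $f_j$ as an element of the bialgebra $H^*$, with
$$\Delta(f_j)=f_j\otimes1+\chi\otimes f_j.$$
The element $\chi f_j\chi$ satisfies the same equation. It agrees with $-f_j$ on $I$, because $\eta\xi=-1$ on $K_1$. Therefore $y_j=\frac12(f_j-\chi f_j\chi)$ agrees with $f_j$ on $I$, and
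$$\chi y_j=-y_j\chi,\qquad \Delta(y_j)=y_j\otimes1+\chi\otimes y_j.$$

These formulas show that $y_jy_k+y_ky_j$ is primitive for all $j,k$. So it vanishes on $1$ and on $M^2$, where $M=\ker\varepsilon\subset H$. By Step 1, $M/I^2$ is spanned by $p_1=p_1^2$, $p_1K_1$ and $K_1p_1$. Hence $M=M^2$, and $y_jy_k+y_ky_j=0$. We obtain a bialgebra map
$$K\to H^*,\qquad g\mapsto\chi,\quad gx_j\mapsto y_j.$$

For $j_1<\dots<j_d$, the functional $y_{j_1}\cdots y_{j_d}\chi^a$ vanishes on $I^{d+1}$ and induces $\chi^a\circ D_{j_d}\cdots D_{j_1}$ on $K_d$. By (12) and $D_j=g\partial_j$, its value is $\pm1$ on $x_{j_1}\cdots x_{j_d}p_a$ and $0$ on every other basis monomial of degree $d$. These functionals therefore form a basis of $H^*$, so the map is bijective. ∎

Applying the lemma to $K$ itself gives $K^*\cong K$. It remains to remove the associator of $H$, which we do as in [EG1, §4].

As an augmented algebra, $K^*\cong\Lambda W\rtimes\mathbb Z_2$, where $\mathbb Z_2$ acts on $W=\mathbb C^n$ by $-1$. The Koszul resolution gives $\operatorname{Ext}^r_{\Lambda W}(\mathbb C,\mathbb C)=S^rW^*$, equivariantly for $GL(W)$. Hence
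$$\operatorname{Ext}^3_{K^*}(\mathbb C,\mathbb C)=(S^3W^*)^{\mathbb Z_2}=0.\tag{13}$$
The normalized bar complex computing this group consists of the spaces $(\ker\varepsilon)^{\otimes r}\subseteq K^{\otimes r}$. Its differential
$$d\psi=1\otimes\psi+\sum_{s=1}^r(-1)^s\Delta_s(\psi)+(-1)^{r+1}\psi\otimes1$$
preserves the grading inherited from $K$.

Filter the tensor powers of $H$ by the powers of their radicals. Suppose $\Phi\ne1$, and let $\phi\in K^{\otimes3}$ be the leading term of $\Phi-1$. Its degree $\ell$ is positive because $\omega=1$. The normalization of $\Phi$ gives $\phi\in(\ker\varepsilon)^{\otimes3}$, and the pentagon gives $d\phi=0$.

By (13), $\phi=d\psi$ for some $\psi\in(\ker\varepsilon)^{\otimes2}$ of degree $\ell$. Lift $\psi$ to $\tilde\psi\in M\otimes M$ of filtration degree $\ell$, where again $M=\ker\varepsilon\subset H$. Twist by $J=1-\tilde\psi$. This leaves $K$ unchanged, and the degree $\ell$ term of $\Phi^J-1$ is $\phi-d\psi=0$.

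The filtration is finite, so finitely many such twists produce $H'$ with trivial associator and $\operatorname{gr}H'=K$. By the lemma, $(H')^*\cong K\cong K^*$. Thus $H'\cong K$, proving (c). ∎

If $H$ is a Hopf algebra, no twist is needed and $H\cong H_{2^{n+1}}$. This is Nichols' theorem.

## 5. Existence

We finally check that every solution of (1) gives a quasi-Hopf algebra. Set
$$\varepsilon(g)=1,\quad\varepsilon(x_j)=0,\quad S(g)=g,\quad S(x_j)=-x_jt_j,\quad\alpha=c,\quad\beta=1.$$

**The maps are well defined.** The homomorphisms $\Delta,\varepsilon$ and the antihomomorphism $S$ respect (2), and $\varepsilon$ respects (3). Formulas (10) and (11) were derived from (1), (2) and (4) alone, so $\Delta$ respects (3). Also
$$S(x_jx_k)=x_kt_kx_jt_j=q_kx_kx_jt_k^{-1}t_j.$$
Hence $S(x_j^2)=q_jx_j^2$ and $S(z_{jk})=-z_{jk}c$, so $S$ respects (3). Its image contains the generators, so it is bijective.

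**The quasi-bialgebra axioms.** The counit axioms are immediate. The pentagon holds because $(a,b,d)\mapsto\omega^{abd}$ is multiplicative in each variable, and so is a 3-cocycle on $\mathbb Z_2$.

Quasi-coassociativity is clear on $g$. On $x_j$ both sides have degree one, so it suffices to compare them after applying characters to any two of the three factors. If one character is $\varepsilon$, they agree by the counit axioms. If both are $\chi$, the conditions are the identities (5) evaluated on $x_j$. These follow from
$$\xi(x_j)=cx_j,\qquad\eta(x_j)=q_jx_j,\qquad\xi(c)=\eta(c)=\omega c.$$

**The antipode axioms.** The identities
$$\sum S(h_{(1)})\alpha h_{(2)}=\varepsilon(h)\alpha,\qquad \sum h_{(1)}\beta S(h_{(2)})=\varepsilon(h)\beta$$
need only be checked on generators. They are clear on $g$. On $x_j$ they read
$$-x_jt_j^2c+p_0x_j+p_1x_j=0,\qquad x_jt_j-p_0x_jt_j-p_1x_jt_jc=0.$$
The first holds because $t_j^2c=1$. The second holds because $p_1x_j=x_jp_0$ and $p_0c=p_0$. The two antipode axioms involving $\Phi_\omega^{\pm1}$ both reduce to $c^2=1$.

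Thus $E(\omega,q)$ is a quasi-Hopf algebra. Its radical is generated by the $x_j$ and has codimension 2, and $\operatorname{gr}E(\omega,q)=E(\omega,q)$. Every algebra in the table therefore occurs. ∎
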